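# The inflection point marks the tricritical point of Ising meanfield dynamics at high frequency but not at low frequency

Claude

*Autonomous unpublished manuscript*

**Abstract:** A meanfield Ising ferromagnet in a sinusoidal field loses its dynamic order across a boundary in the amplitude–temperature plane. Acharyya and Acharyya inferred from numerical data that the tricritical point (TCP) on this boundary is its inflection point. We prove that this rule is exact at all sufficiently high frequencies and false at all sufficiently low frequencies. At high frequency the curvature jumps from a negative to a positive value at the TCP, which lies within $O(\omega^{-2})$ of a point $(h_*,T_*)\approx(0.715,0.54)$. At low frequency the boundary is strictly convex as it reaches the TCP, whose temperature stays between $1/3$ and $0.92$. The first inflection point then lies within a distance of order $\omega$ of the Curie temperature, where the transition is continuous. We also prove that the line of continuous transitions converges to the coercive field together with its slope and curvature.

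## I. Introduction:

A ferromagnet in an oscillating field may follow the field symmetrically, or it may keep a nonzero magnetisation on average. The change between these responses is the dynamic phase transition [1]. Tomé and de Oliveira [2] found it in the meanfield equation of motion. They also found a TCP, at which the transition changes from continuous to discontinuous.

Acharyya and Acharyya [3] computed the transition temperature $T_d$ as a function of the field amplitude $h_0$ for several frequencies. They observed a sharp minimum of $dT_d/dh_0$ at the TCP, and proposed to locate the TCP as the inflection point of the boundary. They also observed that the boundary approaches the coercive field at low frequency.

Berkolaiko and Grinfeld [4] proved that the symmetry breaking bifurcation has one type near the Curie point, and that five periodic solutions can coexist at low temperature. They left open whether the symmetric solution changes stability only once. They later derived an asymptotic criterion for a TCP under slow driving [5]. Gallardo et al. [6] obtained the critical exponents. Xu, Khodabandehlou and Maes [7] recently studied the phase diagram numerically and by Floquet analysis. Their empirical formula for the critical temperature has a crossover at $h_0\sim\omega^{3/2}$. To our knowledge, the inflection rule has been neither proved nor refuted.

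In this paper we decide the rule in both frequency regimes. Section II describes the model and the tools. Section III gives the results with their proofs, and section IV summarises them.

## II. Model and method of solution:

With the relaxation time set to one, the magnetisation obeys

$$\frac{dm}{dt}=-m+\tanh\frac{m+h(t)}{T},\qquad h(t)=h_0\sin\omega t,\qquad 0<T<1. \tag{1}$$

Following [4], put $u=m+h$ and $\theta=\omega t+\text{const}$. Then

$$\omega u'=g(u)-\lambda\cos\theta,\qquad g(u)=\tanh(u/T)-u,\qquad \lambda=h_0\sqrt{1+\omega^2}. \tag{2}$$

The function $g'$ is even, exceeds $-1$, and decreases strictly with $|u|$. It vanishes at $\pm u_c$, where $u_c=T\operatorname{artanh}\sqrt{1-T}$. The coercive field $h_c=g(u_c)$ satisfies

$$h_c'(T)=-\operatorname{artanh}\sqrt{1-T},\qquad h_c''(T)=\frac1{2T\sqrt{1-T}},\qquad \tfrac23\le \frac{h_c}{(1-T)^{3/2}}\le1. \tag{3}$$

The period map $P:u(0)\mapsto u(2\pi)$ is increasing, and periodic solutions have $|m|<1$. Hence the initial condition $m=1$, used in [3], leads to the largest periodic solution. Its mean is the order parameter $Q$.

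If $u$ solves (2), so does $\tilde u(\theta)=-u(\theta+\pi)$. There is exactly one *symmetric* solution, $u=\tilde u$, because $u(0)+u(\pi)$ increases with $u(0)$ from $-\infty$ to $\infty$ with positive derivative. This solution is analytic in the parameters. Distinct solutions do not meet, so the system is ordered ($Q>0$) exactly when an asymmetric periodic solution exists. We define the phase boundary by

$$h_d(T)=\sup\{h_0:\ Q>0\}.$$

Where $h_d$ decreases, its inverse is $T_d(h_0)$, and the two have curvatures of the same sign.

A periodic solution has multiplier $P'=\exp\big(\omega^{-1}\int_0^{2\pi}g'(u)\,d\theta\big)$. If all multipliers are below one, the periodic solution is unique. Since $|u|\ge|h|-1$, this holds for all $\omega$ and all $T\in[T_0,1]$ once $h_0$ reaches a constant $H(T_0)$.

We also use the standard formula for the Schwarzian derivative,

$$\mathcal SP=\frac{P'''}{P'}-\frac32\Big(\frac{P''}{P'}\Big)^2=\frac1\omega\int_0^{2\pi}g'''(u)\Big(\frac{\partial u(\theta)}{\partial u(0)}\Big)^2d\theta. \tag{4}$$

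**Lemma 1.** Let $y$ be a $2\pi$-periodic solution of $\omega y'=\kappa(\theta)y+c\sin(\theta-\theta')$, with $\kappa$ continuous and $c>0$. If $y$ takes both signs, it has exactly two zeros per period. It crosses zero upwards in $(\theta',\theta'+\pi)$ and downwards in $(\theta'-\pi,\theta')$.

*Proof.* The function $y\exp(-\omega^{-1}\int\kappa)$ is strictly monotone on each closed half period, so each contains at most one zero. There are at least two zeros, so none is at an end point. ∎

Apply the lemma to $y=u'$. For $\lambda>0$, every periodic solution has one maximum and one minimum per period, and the minimum lies in $(0,\pi)$. In particular,

$$\int_0^{2\pi}|g(u)-\lambda\cos\theta|\,d\theta=\omega\int_0^{2\pi}|u'|\,d\theta\le4\omega(1+h_0). \tag{5}$$

Below, "antiperiodic" means $v(\theta+\pi)=-v(\theta)$. The letters $c,C$ denote positive constants independent of $\omega$, and $\|\cdot\|$ is the supremum norm.

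## III. Results:

### A. The phase boundary at arbitrary frequency

**Theorem 1.** For every $\omega>0$ there is an analytic function $h_p(T)$ on $(0,1)$ such that the symmetric solution has multiplier above one for $h_0<h_p$ and below one for $h_0>h_p$. The boundary $h_d$ is continuous, and $h_d\ge h_p$.

*Proof.* Let $u$ be the symmetric solution and $\mu=\int_0^\pi g'(u)\,d\theta$. Then $\mu>0$ at $\lambda=0$, and $\mu<0$ for large $\lambda$. For the first claim it suffices to show that $\partial_\lambda\mu<0$ whenever $\mu=0$.

Suppose $\mu=0$. Then $\phi=\exp(\omega^{-1}\int^\theta g'(u))$ is $\pi$-periodic. Let $\eta$ be the antiperiodic solution of $\omega\eta'=-g''(u)\phi$, and put $\chi=\eta/\phi$. If $v$ is antiperiodic and $\omega v'=g'(u)v+r$, then $\omega(\chi v)'=\chi r-g''(u)v$. Over any interval of length $\pi$ this gives

$$\int g''(u)\,v\,d\theta=\int\chi\, r\,d\theta. \tag{6}$$

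The choices $v=\partial_\lambda u$ and $v=u'$ yield $\partial_\lambda\mu=-\int\chi\cos\theta$ and $\int\chi\sin\theta=0$.

Now $\eta'$ has the sign of $u$, and $u$ has two zeros per period. So $\chi$ has the sign of $\sin(\theta-\theta_1)$ for some $\theta_1$ with $u(\theta_1)>0$. Therefore

$$0<\int\chi\sin(\theta-\theta_1)\,d\theta=(\partial_\lambda\mu)\sin\theta_1 .$$

It remains to exclude $\theta_1\in(0,\pi)$. The function $K=\omega\chi u'+g'(u)$ satisfies $K'=\lambda\chi\sin\theta$. If $\theta_1\in(0,\pi)$, then $K$ has its strict minimum over $[0,\pi]$ at $\theta_1$, with value $g'(u(\theta_1))$. But $u$ takes its minimum at another point $\theta_2\in(0,\pi)$. There $|u|$ is maximal, so $K(\theta_2)=g'(u(\theta_2))\le K(\theta_1)$. This is a contradiction, and the first claim follows.

An unstable symmetric solution has another periodic solution above it, so $h_d\ge h_p$. A limit of asymmetric solutions is either asymmetric or symmetric with multiplier one. Hence $h_d$ is upper semicontinuous, and it is continuous wherever $h_d=h_p$.

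If $h_d(T)>h_p(T)$, there is an asymmetric solution $u>\tilde u$ at $h_0=h_d$. Its multiplier is one, since otherwise it would persist to larger $h_0$. Put $\psi=\exp(-\omega^{-1}\int_0^\theta g'(u))$. From $\omega(\psi u')'=\lambda\psi\sin\theta$ we get $\int_0^{2\pi}\psi\sin\theta=0$.

By Lemma 1, $y=u+\tilde u$ has two zeros per period. The antiperiodic function $\ln\psi(\theta)-\ln\psi(\theta+\pi)$ has a derivative with the sign of $u^2-\tilde u^2$, which is the sign of $y$. So it also has exactly two zeros, and $\psi$ has a nonzero first harmonic. Consequently

$$\partial_\lambda P=-\omega^{-1}\int_0^{2\pi}\psi\cos\theta\,d\theta\ne0.$$

By the implicit function theorem, asymmetric solutions exist at all nearby temperatures, with amplitudes near $h_d(T)$. This proves lower semicontinuity. ∎

The first claim answers the question left open in [4].

The transition at temperature $T$ is *continuous* if $Q=0$ for all $h_0\ge h_p$. In that case $h_d=h_p$, and $Q\to0$ as $h_0$ increases to $h_d$. Otherwise it is *discontinuous*: $Q$ is positive at $h_d$ and zero beyond. We define

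$$T_t=\sup\{T:\ \text{the transition at }T\text{ is discontinuous}\},$$
$$T_i=\inf\{T:\ h_d\text{ is concave on }[T,1)\}.$$

The TCP is $(h_t,T_t)$, with $h_t=h_d(T_t)$. The first inflection point, counted from the Curie point, lies at $T_i$. The rule of [3] asserts that $T_i=T_t$.

### B. The static limit

**Theorem 2.** As $\omega\to0$, $h_d\to h_c$ uniformly on every interval $[T_0,1)$ with $T_0>0$. On every compact subinterval of $(0,1)$,

$$h_p=h_c+\omega\Big(\frac{Th_c}{2\sqrt{1-T}}\Big)^{1/2}+O(\omega^2), \tag{7}$$

and the error is $O(\omega^2)$ together with its first two derivatives in $T$.

A threshold shift linear in $\omega$ is familiar for slowly driven folds [8]. The point of (7) is that it can be differentiated twice.

*Proof.* Let $\lambda_p,\lambda_d$ be the values of $\lambda$ corresponding to $h_p,h_d$. We work along an arbitrary sequence with $\omega\to0$ and $T$ convergent, and pass to subsequences freely. This gives the stated uniformity.

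*Step 1: upper bound.* Suppose $T$ has a limit in $(0,1]$ and $\lambda$ has a limit larger than $h_c$. Let $\alpha\in(0,\pi/2]$ solve $\lambda\cos\alpha=h_c$ in the limit. Let $u$ be any periodic solution, and fix a small $\delta>0$.

For $|\theta|\le\alpha-\delta$ we have $\omega u'\le-c$ whenever $u\ge-u_c$. So $u$ falls below $-u_c$ within a phase interval of length $O(\omega)$. It cannot return while $h_c+\lambda\cos\theta>0$. Hence $u<-u_c$ on $[-\alpha+2\delta,\ \pi-\alpha-\delta]$. By symmetry, $u>u_c$ on the translate of this interval by $\pi$.

By (5), along a subsequence, $|g(u)|$ tends almost everywhere to a limit different from $h_c$. As $\delta$ is arbitrary, $\limsup g'(u)<0$ almost everywhere. Fatou's lemma shows that the multiplier is eventually below one. Since $u$ was arbitrary, there is eventually no order. Thus $\lambda_d\le h_c+o(1)$.

*Step 2: the symmetric solution at $\lambda_p$.* From now on $u$ denotes this solution. Since $\mu=0$, it leaves $[-u_c,u_c]$. It descends through $u_c$ at a phase $\theta_0$, and through $-u_c$ at a phase $s\in(\theta_0,\theta_0+\pi)$. Thus

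$$g'(u)>0\ \text{ on }(\theta_0,s),\qquad g'(u)<0\ \text{ on }(s,\theta_0+\pi).$$

From $u'(\theta_0)<0$ we get $\lambda_p\cos\theta_0>h_c$. In particular $\lambda_p>h_c$ at every frequency. With Step 1, this proves the first assertion of the theorem.

Now let the limit of $T$ lie in $(0,1)$. Then $\theta_0\to0$, and we may assume $s\to s_*\in[0,\pi]$.

Define $\bar u$ on $[-\pi,\pi]$ by $g(\bar u)=h_c\cos\theta$, choosing $\bar u\ge u_c$ for $\theta\le0$ and $|\bar u|\le u_c$ for $\theta\ge0$. This function is strictly decreasing. It is analytic at $\theta=0$, because both sides of its equation have nondegenerate maxima there. Put $\gamma=g'(\bar u)$. Then $\gamma$ has a simple zero at $0$, and has the sign of $\theta$ on $(-\pi,\pi)$.

By (5), $u\to\bar u$ almost everywhere on $(s_*-\pi,s_*)$. The condition $\mu=0$ becomes

$$\Gamma(s_*)=0,\qquad \Gamma(s)=\int_{s-\pi}^{s}\gamma\,d\theta . \tag{8}$$

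The function $\Gamma$ increases strictly, and $\Gamma(0)<0<\Gamma(\pi)$. So $s_*$ is unique and lies in $(0,\pi)$.

On $[s-\pi,s]$ the solution $u$ first rises and then falls, whereas $\bar u$ decreases strictly. The position of the maximum therefore tends to $s_*-\pi$. By monotonicity, $u\to\bar u$ locally uniformly on $(s_*-\pi,s_*)$. Thus $u$ is a canard [9]: it passes from the stable branch onto the unstable one before it jumps.

Near the jump, $u(s+\omega t)\to U(t)$, where

$$\dot U=g(U)-h_c\cos s_*,\qquad U(0)=-u_c .$$

The function $U$ decreases from $\bar u(s_*)$ to $-\bar u(s_*-\pi)$. The values of $g'$ at these two limits are

$$\gamma_+=\gamma(s_*)>0,\qquad -\gamma_-=\gamma(s_*-\pi)\in(-1,0).$$

Normalise $\phi(s)=1$. Then $\phi(s+\omega t)\to\dot U(t)/\dot U(0)$.

For small fixed $\delta$, the function $u$ has no interior maximum on $[s-\delta,s+\delta]$, and it decreases up to $s$. Its values at $s\pm\omega$ and $s\pm\delta$ therefore show that $g'(u)\ge c$ on $[s-\delta,s-\omega]$ and $g'(u)\le-c$ on $[s+\omega,s+\delta]$. Since $\phi$ is monotone on either side of $s$,

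$$\phi(s+\omega t)\le Ce^{-c|t|}\qquad\text{for } s+\omega t\in[\theta_0,\theta_0+\pi]. \tag{9}$$

Dominated convergence now gives

$$\eta(\theta_0)=\frac1{2\omega}\int_{\theta_0}^{\theta_0+\pi}g''(u)\phi\,d\theta\ \longrightarrow\ \eta_*=\frac{\gamma_++\gamma_-}{2|\dot U(0)|}>0, \tag{10}$$

$$\frac1\omega\int_{\theta_0}^{\theta_0+\pi}g'''(u)\phi^2\,d\theta\ \longrightarrow\ \frac{\int g'''(U)\dot U^2\,dt}{\dot U(0)^2}=\frac{\gamma_+^2-\gamma_-^2}{2\dot U(0)^2}. \tag{11}$$

The last equality follows by integrating by parts in the variable $U$. Equation (11) is a local criterion of the kind derived in [5], and we do not claim the criterion as new.

*Step 3: polynomial bounds.* Let $v$ and $b$ be antiperiodic, and suppose

$$\omega v'=g'(u)v-\ell\cos\theta+b,\qquad \int_0^\pi g''(u)v\,d\theta=\beta .$$

We claim that

$$|\ell|+\omega^2\|v\|\le C(\|b\|+|\beta|). \tag{12}$$

By (9) and (10), $\eta$ is bounded and tends uniformly to $\eta_*$ on a fixed neighbourhood of $0$. On $J=[s-\pi,s]$ the weight $1/\phi\ge1$ increases up to $\theta_0$ and then decreases. For each small $\delta$, its value at $\pm\delta$ is exponentially smaller than its value at $\pm\delta/2$. So this weight concentrates at $0$, and

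$$\int_J\chi\cos\theta=(\eta_*+o(1))\int_J\phi^{-1},\qquad \int_J|\chi|\le C\int_J\phi^{-1}.$$

By (6), $\ell\int_J\chi\cos\theta=\int_J\chi b-\beta$. This bounds $\ell$ as claimed.

Next put $r=b-\ell\cos\theta$. On $[\theta_0,\theta_0+\pi]$,

$$v(\theta)=v(s)\phi(\theta)+\frac1\omega\int_s^\theta\frac{\phi(\theta)}{\phi(\theta')}\,r(\theta')\,d\theta'.$$

The ratio in the integrand is at most one, so the last term is $O(\|r\|/\omega)$. The integral constraint then reads $2\omega\eta(\theta_0)v(s)=\beta+O(\|r\|/\omega)$. With (10), this proves (12).

Differentiate (2) and the condition $\mu=0$ a total of $j$ times in $T$, along $\lambda=\lambda_p(T)$. The pair $v_j=d^ju/dT^j$, $\ell_j=d^j\lambda_p/dT^j$ solves the linear system above. Its data are built from bounded factors times products $v_{i_1}\cdots v_{i_n}$, with each index below $j$ and index sum at most $j$. Successively, (12) gives

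$$\|v_1\|\le C\omega^{-2},\qquad\|v_2\|\le C\omega^{-6},\qquad|\lambda_p'''|\le C\omega^{-8}. \tag{13}$$

*Step 4: expansion and interpolation.* Near $\theta=0$, seek an approximate solution

$$w=\sum_{j<N}\omega^jw_j,\qquad \lambda^{(N)}=\sum_{j<N}\omega^j\lambda_j,\qquad w_0=\bar u,\quad\lambda_0=h_c.$$

At order $j\ge1$ we must solve $\gamma w_j-\lambda_j\cos\theta=R_j$, where $R_j$ is known from lower orders. The choice $\lambda_j=-R_j(0)$ makes $w_j$ analytic in $(\theta,T)$. The residual in (2) is then $O(\omega^N)$. In particular,

$$\lambda_1=-\bar u'(0)=\big(h_c/|g''(u_c)|\big)^{1/2},$$

which is the coefficient in (7).

Put $d=u-w$ and $E=\lambda_p-\lambda^{(N)}$. On a small fixed interval $[-\delta,\delta]$,

$$\omega d'=\kappa d-E\cos\theta+O(\omega^N),$$

where $\kappa\to\gamma$ uniformly. Multiply by $\Psi=\exp(-\omega^{-1}\int_0^\theta\kappa)$ and integrate. The boundary terms are exponentially small, while $\int\Psi\ge c\omega$. Hence $E=O(\omega^N)$.

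Taylor's formula in $T$, with step $\rho$ on a slightly larger interval, gives

$$|E'|+|E''|\le C\big(\rho^{-2}\|E\|+\rho\|E'''\|\big).$$

Take $N=22$ and $\rho=\omega^{10}$. By (13), the right side is $O(\omega^2)$. Division by $\sqrt{1+\omega^2}$ proves (7). ∎

### C. Failure of the inflection rule at low frequency

**Theorem 3.** For all sufficiently small $\omega$:

(a) The TCP exists, and $1/3\le T_t\le0.92$.

(b) The TCP is not an inflection point. The boundary is strictly convex on $[T_t,0.95]$. At every other temperature in $[0.3,0.95]$, on either side of $T_t$, it lies strictly above the tangent to the continuous line at the TCP. The slope $dT_d/dh_0$ increases as $h_0$ rises to $h_t$, so it has no local minimum there.

(c) The first inflection point lies inside the continuous line, with

$$c\omega\le1-T_i\le C\omega,\qquad c\omega^{3/2}\le h_d(T_i)\le C\omega^{3/2}.$$

*Proof.* (a) Let $a_1=\operatorname{artanh}(1/\sqrt3)=0.6584\ldots$, so that $g'''<0$ for $|u|<Ta_1$.

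Suppose $T\ge0.92$. Then $g(u)<-0.028$ for $u\ge Ta_1$, whereas $h_c<0.023$ by (3). By Theorem 2, $\lambda_d<0.028$ for small $\omega$. So whenever the system is ordered, all periodic solutions lie in $|u|<Ta_1$, and so do all solutions between them.

By (4), $\mathcal SP<0$ between the extreme fixed points, so $P'$ has no interior local minimum there. This is the usual minimum principle [10]. By the mean value theorem, $P'=1$ somewhere on each side of the symmetric fixed point. Its multiplier therefore exceeds one. Thus order implies $h_0<h_p$, and the transition is continuous.

Now take $T=1/3$. On $[0,\pi]$, the function $\gamma$ is symmetric about $\pi/2$ and increases up to that point. It equals one at the phase $\alpha<\pi/2$ given by

$$\cos\alpha=\frac{1/\sqrt3-a_1/3}{h_c(1/3)}=0.823\ldots,$$

so $\alpha<\pi/5$. For $\theta\le-\pi/2$ we have $\bar u>0.9$, and hence $\gamma<-0.9$. Therefore

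$$\Gamma(\alpha)<\alpha-0.9\,(\pi/2-\alpha)<0,\qquad \Gamma(\pi-\alpha)>(\pi-2\alpha)-\alpha>0.$$

By (8), $s_*\in(\alpha,\pi-\alpha)$, so $\gamma_+>1>\gamma_-$.

At $h_0=h_p$ the symmetric fixed point has $P'=1$. It also has $P''=0$, because $g''(u)\phi$ is antiperiodic. By (4) and (11), $P'''>0$ for small $\omega$. So $P(p)>p$ just above this fixed point, and a larger fixed point exists. The transition at $T=1/3$ is discontinuous.

(b) By (3) and (7), $h_p'<0<h_p''$ on $[0.3,0.95]$ for small $\omega$. By Theorem 1, $h_d\ge h_p$, with equality on $[T_t,1)$. All the assertions follow.

(c) Put $T=1-\omega\varepsilon$, $u=\omega^{1/2}\xi$ and $\lambda=\omega^{3/2}\Lambda$. Then

$$\xi'=\varepsilon\xi-\xi^3/3-\Lambda\cos\theta+O(\omega),$$

and the right side is analytic in $\omega$ at $\omega=0$. Differentiation is invertible on antiperiodic functions. So near $\varepsilon=\Lambda=\omega=0$ the symmetric solution is analytic in these parameters, with leading term $-\Lambda\sin\theta$.

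The condition $\mu=0$ is even in $\Lambda$, has leading terms $\varepsilon-\Lambda^2/2$, and holds at $\varepsilon=\Lambda=0$ for every $\omega$. Its solution is $\Lambda_p^2=\varepsilon F(\varepsilon,\omega)$, with $F$ analytic and $F(0,0)=2$. Hence there is an $\varepsilon_0>0$, independent of small $\omega$, such that $\Lambda_p$ is strictly concave on $(0,\varepsilon_0]$ and $\Lambda_p(\varepsilon_0)\le2\sqrt{\varepsilon_0}$.

Suppose $\Lambda_p$ is concave on $(0,\varepsilon]$ with $\varepsilon\ge\varepsilon_0$. Concavity, the bound $\lambda_p>h_c$ and (3) give

$$\tfrac23\varepsilon^{3/2}\le\Lambda_p(\varepsilon)\le2\varepsilon/\sqrt{\varepsilon_0}.$$

Thus $\varepsilon\le9/\varepsilon_0$. Concavity therefore ends at some $\varepsilon\in[\varepsilon_0,9/\varepsilon_0]$. There $h_d=h_p$ by (a), and the analytic function $h_p''$ changes sign. The last display also gives the bounds on $h_d(T_i)$. ∎

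### D. Proof of the inflection rule at high frequency

Let $\langle\cdot\rangle$ denote the average over $\theta$, and define

$$G(x,a)=\langle\tanh(x+a\cos\theta)\rangle=A(a)\,x+A_3(a)\frac{x^3}{6}+A_5(a)\frac{x^5}{120}+\cdots .$$

Here $a$ stands for $h_0/T$. The averaged equation $Tx=G(x,a)$ has the form of the meanfield equation of a random field magnet [11]. Put $B=-aA'$ and $D=aA_3'$. Integration by parts in $\theta$ gives $A''+A'/a=A_3$, that is,

$$B'=-aA_3,\qquad a^2A''=B-aB'. \tag{14}$$

**Theorem 4.** The function $A_3$ has exactly one positive zero $a_*$. The numbers $T_*=A(a_*)$ and $h_*=a_*T_*$ satisfy

$$0.539<T_*<0.540,\qquad 0.715<h_*<0.716.$$

Fix $T_0\in(0,1/2)$. For all sufficiently large $\omega$:

(a) The transition is continuous for $T_t\le T<1$ and discontinuous for $T_0\le T<T_t$. Moreover $(h_t,T_t)=(h_*,T_*)+O(\omega^{-2})$.

(b) For $0\le h_0<h_t+c$, the boundary is a continuously differentiable graph $T_d(h_0)$. It satisfies $T_d''\le-c$ on $[0,h_t)$ and $T_d''\ge c$ on $(h_t,h_t+c)$.

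Thus $T_i=T_t$ exactly. The first local minimum of $dT_d/dh_0$ is a corner, located at the TCP.

*Proof. Step 1: shape of $G$.* The function

$$\tfrac12[\tanh(x+y)+\tanh(x-y)]=\frac{\sinh2x}{\cosh2x+\cosh2y} \tag{15}$$

has equal second derivatives in $x$ and $y$. Its $y$-derivative is $-\tfrac12k(x,y)\sinh2x$, where

$$k(x,y)=\frac{4\sinh2y}{(\cosh2x+\cosh2y)^2},\qquad k(0,y)=-\tanh''y .$$

Write the average defining $G_{xx}$ as an integral over $r=|\cos\theta|$ and integrate by parts. For $a>0$ this gives

$$G_{xx}=\frac{\sinh2x}{\pi a}\,k(x,a)\,I(x,a),\qquad I=-1+\int_0^1\Big[\frac{k(x,ar)}{k(x,a)}-1\Big]\frac{r\,dr}{(1-r^2)^{3/2}}. \tag{16}$$

In particular, $A_3=2k(0,a)I(0,a)/(\pi a)$.

For $0<r<1$, the ratio in the integrand has a negative derivative with respect to $\cosh2x$. At $x=0$ it has a positive derivative in $a$, because

$$y\,\partial_y\ln k(0,y)=\frac{2y}{\sinh2y}-2y\tanh y$$

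is strictly decreasing. The function $I$ inherits both properties.

So $A_3$ has at most one positive zero $a_*$. At such a zero, $A_3'>0$ and $A_5<0$. Also $G_{xx}<0$ for all $x>0$ when $a\le a_*$.

*Step 2: enclosure of $a_*$.* Put $y=a\cos\theta$ and $\sigma=\operatorname{sech}^2y$. Then

$$A=\langle\sigma\rangle,\qquad A_3=\langle4\sigma-6\sigma^2\rangle,\qquad A_5=\langle16\sigma-120\sigma^2+120\sigma^3\rangle,$$
$$B=\langle2\sigma y\tanh y\rangle,\qquad D=\langle(24\sigma^2-8\sigma)y\tanh y\rangle .$$

We evaluate these at $a=1.325$, using the twenty equally spaced nodes $\theta=9^\circ+18^\circ j$. By symmetry, five suffice.

| $\theta$ | $y$ | $\sigma$ | $y\tanh y$ |
|---|---|---|---|
| $81^\circ$ | 0.207276 | 0.958238 | 0.042358 |
| $63^\circ$ | 0.601537 | 0.710402 | 0.323713 |
| $45^\circ$ | 0.936916 | 0.461534 | 0.687511 |
| $27^\circ$ | 1.180584 | 0.315019 | 0.977093 |
| $9^\circ$ | 1.308687 | 0.253603 | 1.130631 |

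The node averages of $\sigma,\sigma^2,\sigma^3$ are $0.539759$, $0.359891$, $0.276856$. Those of $\sigma y\tanh y$ and $\sigma^2y\tanh y$ are $0.236480$ and $0.103678$.

Suppose a periodic integrand is analytic and bounded by $M$ on the strip $|\operatorname{Im}\theta|\le0.65$. Its $n$th Fourier coefficient is at most $Me^{-0.65|n|}$. The quadrature error is therefore at most $2M/(e^{13}-1)<5\times10^{-6}M$.

On this strip $|\operatorname{Im}y|<0.9232$, which gives $|\sigma|<2.75$ and $|y\tanh y|<3.3$. For $A,A_3,A_5,B,D$ we may take $M=2.75,\ 57,\ 3450,\ 19,\ 680$ respectively. Allowing for rounding, at $a=1.325$ we obtain

$$|A-0.53976|<0.00002,\qquad -0.00061<A_3<0,\qquad |A_5|<1.35,$$
$$|B-0.4730|<0.0002,\qquad D>0.592 .$$

The function $\operatorname{sech}^2$ is the Fourier transform of a probability density whose fourth and sixth moments are $16$ and $272$. Hence on the real line $|\tanh^{(5)}|\le16$ and $|\tanh^{(6)}|\le\sqrt{16\cdot272}<66$. It follows that $|A_3''|\le8$ and $|A_5'|<66$.

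So $A_3'>0.434$ on $[1.325,1.3265]$, and $A_3$ changes sign in this interval. Using (14), we find at $a_*$

$$0.539<A<0.540,\qquad 0.472<B<0.474,\qquad D>0.575,\qquad |A_5|<1.45. \tag{17}$$

On the same interval $(aA)'=A-B\in(0,0.07)$, which gives the bounds on $h_*$. Finally, (17) yields the inequality needed below:

$$\frac{5D^2}{3|A_5|}>0.38>0.36>B\Big(\frac{2B}{A}-1\Big)\qquad\text{at }a=a_*. \tag{18}$$

*Step 3: concavity up to $a_*$.* We claim that

$$A-B>0\quad\text{and}\quad AA''-2A'^2<0\qquad\text{on }[0,a_*]. \tag{19}$$

The first inequality follows from (17), since $A$ decreases and $B$ increases on this interval. The second holds for $a\le a_1$, where $A''=\langle\cos^2\theta\,\tanh'''(a\cos\theta)\rangle<0$.

On $[a_1,a_*]$, both $k(0,a)$ and $|I(0,a)|$ decrease. So $B'=(2/\pi)\,k(0,a)|I(0,a)|$ is nonnegative and decreasing there. Suppose the second inequality fails at some $b\in[a_1,a_*]$. By (14), $bB'\le B(1-2B/A)$ at $b$. Since $a_*-b\le1.1\,b$,

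$$B(a_*)\le B(b)+1.1\,bB'(b)\le2.1B(b)-2.2\frac{B(b)^2}{A(b)}\le0.502\,A(b).$$

Concavity of $\tanh$ gives $A(b)\le1-\tfrac12\tanh^2a_1=5/6$. Hence $B(a_*)<0.42$, which contradicts (17).

*Step 4: finite frequency.* Shift time so that $h=h_0\cos\theta$. Write $m/T=q+z(\theta)$ with $\langle z\rangle=0$, and put

$$W=\tanh(q+z+a\cos\theta)-T(q+z).$$

Periodic solutions of (1) are the solutions of

$$z'=\frac{W-\langle W\rangle}{\omega T},\qquad\langle W\rangle=0 .$$

It suffices to consider $|q|\le2/T_0$ and $|a|\le H(T_0)/T_0$, where we take $H(T_0)\ge1$. Let $T$ range over a compact positive interval whose interior contains $[T_0,1]$ and all the values of $G(q,a)/q$.

For small $1/\omega$, the first equation has a unique mean-zero periodic solution, by the contraction principle. It is analytic in $(q,a,T,1/\omega)$. The substitutions $z\mapsto-z(\theta+\pi)$, $z(\theta+\pi)$ and $z(-\theta)$ show that $\langle W\rangle$ is odd in $q$, even in $a$ and even in $1/\omega$. Therefore

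$$\langle W\rangle/q=G(q,a)/q-T+O(\omega^{-2}),$$

together with all derivatives. An asymmetric solution with mean $Tq\neq0$ exists exactly when

$$T=\Theta(\zeta,a)=G(q,a)/q+O(\omega^{-2}),\qquad\zeta=q^2.$$

The function $\Theta$ is analytic in $(\zeta,a^2,\omega^{-2})$.

By (15), $G/q$ has a negative derivative with respect to $a^2$, including at $a=0$ and $q=0$. So for large $\omega$ the function $\tau(a)=\max_\zeta\Theta(\zeta,a)$ is strictly decreasing, with $\tau(0)=1$. At $q=2/T_0$ we have $\Theta<T_0$. Hence, for $T\ge T_0$, the system is ordered when $T<\tau(a)$ and disordered when $T>\tau(a)$. The phase boundary is the curve

$$(h_0,T)=(a\tau(a),\tau(a)).$$

The transition is discontinuous exactly when the maximum is attained at some $\zeta>0$.

At $1/\omega=0$ we have $\partial_q\Theta=q^{-2}\int_0^qxG_{xx}\,dx$ and $\Theta=A+A_3\zeta/6+A_5\zeta^2/120+\cdots$. Step 1 then gives three facts:

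- $\Theta_\zeta<0$ for $a\le a_*$, except at $(0,a_*)$.
- $\Theta_\zeta(0,a)>0$ for $a>a_*$.
- $\Theta_{\zeta\zeta}<0<\Theta_{\zeta a}$ near $(0,a_*)$.

The third fact persists for large $\omega$ on a small fixed neighbourhood of $(0,a_*)$. The first two persist outside that neighbourhood, by compactness.

So there is a unique $a_t=a_*+O(\omega^{-2})$ with $\Theta_\zeta(0,a_t)=0$. For $a\le a_t$ the maximum is attained only at $\zeta=0$. For $a>a_t$ it is attained at positive $\zeta$. This proves (a).

On a fixed interval to the right of $a_t$, the maximiser is the analytic solution $\zeta(a)$ of $\Theta_\zeta=0$, with $\zeta(a_t)=0$. Hence $\tau'$ is continuous at $a_t$, and

$$\tau''(a_t+)-\tau''(a_t-)=\frac{\Theta_{\zeta a}^2}{|\Theta_{\zeta\zeta}|}=\frac{5A_3'(a_*)^2}{3|A_5(a_*)|}+O(\omega^{-2}).$$

Along the boundary,

$$\frac{dh_0}{da}=\tau+a\tau',\qquad \frac{d^2T_d}{dh_0^2}=\frac{\tau\tau''-2\tau'^2}{(\tau+a\tau')^3}.$$

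For $a\le a_t$ we have $\tau=A+O(\omega^{-2})$, with derivatives. By (19), the boundary is a graph there, and its second derivative is uniformly negative.

Immediately to the right of $a_t$, we use $a_*^2A''(a_*)=B(a_*)$ from (14) and find

$$a^2(\tau\tau''-2\tau'^2)=A\Big[\frac{5D^2}{3|A_5|}-B\Big(\frac{2B}{A}-1\Big)\Big]_{a=a_*}+O(\omega^{-2}).$$

This is positive by (18). Analytic dependence on $(a,\omega^{-2})$ keeps it positive on an interval of fixed length. This proves (b). ∎

The limit $h_*\approx0.715$ agrees with the value $0.72$ found in [3] at $\omega=2\pi$, on a grid of spacing $0.02$. For small $\omega$, by contrast, Theorems 2 and 3 give $h_t\le h_c(1/3)+o(1)<0.44$.

## IV. Summary:

We have shown that the inflection rule of [3] depends on the frequency.

At high frequency the rule is exact. The discontinuous line leaves the continuous line tangentially, with a larger curvature. Inequality (18) shows that this jump is large enough to reverse the sign of the curvature. This explains why the minimum of $dT_d/dh_0$ seen in [3] is sharp.

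At low frequency the rule is false. The continuous line inherits the convexity of the coercive field, and is still convex when it reaches the TCP. The first inflection point moves to the Curie point, while the TCP stays at least $0.08$ below it in temperature.

The two frequency thresholds are not explicit, and we have not determined where between them the rule stops holding. Nor have we excluded further changes of curvature far along the discontinuous line.
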